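# Two maps suffice: a short proof that not every compact perfect set is a dimension spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Simmons proved that some compact perfect subset of $[0,1]$ containing $0$ is not the dimension spectrum of any conformal iterated function system. We give a half-page proof, valid in every ambient dimension. The counterexample is a sequence of intervals shrinking to $0$, and the only tool is Moran's classical dimension bound for two maps. We also give a short proof of their second theorem, on spectra of Hausdorff dimension zero, and strengthen it to box dimension zero.

## 1. Introduction

Let $\mathcal U=(u_e)_{e\in E}$ be a conformal iterated function system (CIFS). For $A\subset E$, let $h(A)$ be the Hausdorff dimension of the limit set of $(u_e)_{e\in A}$. The *dimension spectrum* of $\mathcal U$ is
$$\operatorname{DS}(\mathcal U)=\{h(A):A\subset E\}.$$

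### Known results

Chousionis, Leykekhman and Urbański [2] proved that the spectrum of an infinite CIFS is compact and perfect. They conjectured that every compact perfect subset of $[0,\infty)$ is a spectrum, and asked whether a spectrum can fail to be uniformly perfect. Every spectrum contains $0$, so the conjecture must be read with that restriction.

Das and Simmons [3] settled both questions by constructing:

1. a compact perfect set $K\subset[0,1]$ with $0\in K$ that is not the spectrum of any CIFS on $\mathbb R$, or on any $\mathbb R^d$;
2. an infinite system of similarities of $\mathbb R$ whose spectrum has Hausdorff dimension zero, and hence is not uniformly perfect.

I know of no other proof of their first, main theorem. Their $K$ is a Cantor set, built by giving the $n$-th finite binary word the weight $4^{-n!}$. Their argument rests on the perturbation estimate
$$h(F\cup\{b\})-h(F)\asymp_F \|u_b'\|^{h(F)}\qquad(2\le\#F<\infty,\ b\notin F).$$
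They derive it from a positive eigenfunction of the transfer operator, the relation between spectral radius and pressure, Bowen's formula, and two-sided bounds on the derivative of the pressure. Chitanga, Lemmens and Nussbaum [1, §2] reprove this estimate for continued fractions. They also bound the dimensions of the continued fraction systems with digits $\{1,n\}$ in [1, §4].

### What is new

**Theorem 1.** *Let*
$$K=\{0\}\cup\bigcup_{n\ge2}I_n,\qquad I_n=\Big[\frac1{n!},\ \frac1{n!}+\frac1{(n!)^2}\Big].$$
*Then $K$ is a compact perfect subset of $[0,1]$ containing $0$, and it is not the dimension spectrum of any CIFS on any $\mathbb R^d$. In fact, every infinite CIFS has two-map subsystems whose dimensions are arbitrarily small and lie outside $K$.*

**Theorem 2.** *There is an infinite system of similarities of $\mathbb R$, satisfying the open set condition, whose spectrum has upper box dimension zero (hence Hausdorff dimension zero) and is not uniformly perfect.*

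From [3] I keep the idea of adjoining the same small map to two different subsystems and testing the results against a lacunary set. The new step is to start from *one-map* subsystems, the case excluded from the estimate above. The resulting dimensions $s$ tend to $0$. The distortion constant $C$ enters only through $C^s$, which tends to $1$, so the crudest dimension bounds are accurate enough.

This removes the perturbation estimate, transfer operators, pressure and the Cantor set construction. It also gives a counterexample that is the closure of its interior.

For Theorem 2 I use rapidly decreasing ratios, as in [3], but a single one-sided inequality replaces their two-sided estimate and countable decomposition.

## 2. Setting

We use the definition in [3], which goes back to Mauldin and Urbański [6]. Let $X\subset\mathbb R^d$ be a nonempty compact set equal to the closure of its interior, and let $V\supset X$ be bounded, open and connected. A CIFS is a countable family of injective $C^1$ conformal maps $u_e:V\to V$, $e\in E$, with $u_e(X)\subset X$, that satisfies the conditions below. For a word $w=w_1\cdots w_n$ put
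$$u_w=u_{w_1}\circ\dots\circ u_{w_n},\qquad m_w=\inf_V|u_w'|,\qquad M_w=\sup_V|u_w'|.$$

* *Open set condition:* the sets $u_e(\operatorname{Int}X)$ are pairwise disjoint.
* *Contraction:* $\sup_e M_e<1$, and $M_e\to0$ if $E$ is infinite.
* *Bounded distortion:* there is $C\geq1$ with $0<M_w\le Cm_w$ for all words $w$.

The definition in [3] also includes a cone condition, which we do not need.

The limit set of $A\subset E$ is $\pi(A^{\mathbb N})$, where $\pi(\omega)=\lim_n u_{\omega_1\cdots\omega_n}(z)$ for any $z\in X$. We set $h(\emptyset)=0$.

**Moran's bounds.** *For every $A\subset E$ and $t\geq0$,*
$$\sum_{e\in A}M_e^t\le1\quad\Longrightarrow\quad h(A)\le t.\tag{1}$$
*For every finite nonempty $A\subset E$,*
$$\sum_{e\in A}m_e^{h(A)}\ \le\ 1\ \le\ \sum_{e\in A}M_e^{h(A)}.\tag{2}$$

These are the standard covering and mass distribution bounds (compare [7], [5] and [4, Chapter 9]). For completeness, the appendix proves them from the definition.

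## 3. Proof of Theorem 1

The intervals $I_n\subset[0,1]$ are nondegenerate and disjoint, and they decrease to $0$. So $K$ is compact and perfect. Moreover, if $x\in I_n$ and $x<y\in K$, then
$$y-x\le x^2\qquad\text{or}\qquad y/x\ge n/2.\tag{3}$$
Indeed, the first alternative holds if $y\in I_n$. Otherwise $y\ge1/(n-1)!$, while $x\le 2/n!$.

A finite CIFS has a finite spectrum, so we may assume $E=\mathbb N$. All limits below are taken as $b\to\infty$.

**Step 1: one pair of maps.** Fix $a\in E$ and let $s=h(\{a,b\})$, where $b\neq a$. By (2),
$$m_a^s+m_b^s\le1\le M_a^s+M_b^s.$$
The left inequality gives $s>0$. The right one gives $s\to0$, because for each $\varepsilon>0$ we eventually have $M_a^\varepsilon+M_b^\varepsilon<1$. Since $M_b\le Cm_b$, the two inequalities also give
$$\frac{1-M_a^s}{s}\ \le\ \frac{M_b^s}{s}\ \le\ C^s\,\frac{1-m_a^s}{s}.$$
As $s\to0$, this says that
$$\log\frac1{M_a}-o(1)\ \le\ \frac{M_b^s}{s}\ \le\ \log\frac1{m_a}+o(1).\tag{4}$$

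**Step 2: two pairs of maps.** Fix $a,c\in E$ with $M_c<m_a$. Put
$$x=h(\{c,b\}),\qquad y=h(\{a,b\}),\qquad p=\frac{M_b^x}{x},\qquad q=\frac{M_b^y}{y}.$$
By Step 1, $x$ and $y$ are positive and tend to $0$. By (4), $p$ and $q$ stay bounded away from $0$ and $\infty$, and
$$\liminf\frac pq\ \ge\ \frac{\log(1/M_c)}{\log(1/m_a)}\ >\ 1.\tag{5}$$

Now consider the identity
$$\frac pq=\frac yx\cdot M_b^{-(y-x)}.$$
If $y\le x$, both factors on the right are at most $1$. So (5) forces $y>x$ for large $b$. Then both factors exceed $1$, and therefore $y/x\le p/q$ is bounded.

Suppose that $x,y\in K$ for infinitely many $b$. Since $x\to0$ and $y/x$ is bounded, the second alternative in (3) fails for all large such $b$. Hence $y-x\le x^2$, and along these $b$,
$$\frac pq\ \le\ (1+x)\,M_b^{-x^2}\ =\ (1+x)\,(px)^{-x}\ \longrightarrow\ 1.$$
This contradicts (5). So for every large $b$, at least one of $h(\{a,b\})$ and $h(\{c,b\})$ lies outside $K$. ∎

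## 4. Proof of Theorem 2

For $k\ge1$ put
$$\delta_k=2^{-k^2},\qquad r_k=(2^{-k}\delta_k)^{1/\delta_k},\qquad u_k(z)=2^{-k}+r_kz.$$
The ratios $r_k$ decrease, and $r_k\le2^{-k}$. Thus $u_k$ maps $(0,1)$ into $(2^{-k},2^{1-k})$, so the open set condition holds. We obtain a CIFS $\mathcal U$ with $X=[0,1]$, $V=(-1,2)$ and $m_k=M_k=r_k$.

Let $A\subset\mathbb N$ and $n\ge1$. Put $F=A\cap\{1,\dots,n\}$, $s=h(F)$ and $\delta=\delta_{n+1}$. By (2), or trivially if $F$ is empty, $\sum_{k\in F}r_k^s\le1$. For $k>n$ we have $r_k^{s+\delta}\le r_k^{\delta_k}\le2^{-k}\delta$. Therefore
$$\sum_{k\in A}r_k^{s+\delta}\ \le\ 2^{-\delta}+\frac\delta2\ \le\ 1,$$
where the last step uses the convexity of $t\mapsto2^{-t}$ on $[0,1]$. By (1),
$$h(F)\le h(A)\le h(F)+\delta_{n+1}.\tag{6}$$

There are $2^n$ possible sets $F$, so $2^n$ intervals of length $\delta_{n+1}$ cover $\operatorname{DS}(\mathcal U)$. If $\delta_{n+1}\le\varepsilon<\delta_n$, then $2^n\le\varepsilon^{-1/n}$ intervals of length $\varepsilon$ suffice. Hence the upper box dimension of the spectrum is zero.

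The failure of uniform perfectness can also be read off from (6). If $\#F\le1$, then $h(A)\le\delta_{n+1}$. If $\#F\geq 2$, then $2r_n^s\le1$, so $h(A)\ge s\ge\delta_n/(n^2+n)$. Thus the spectrum, which contains $0$ and positive numbers, misses each interval
$$\Big(\delta_{n+1},\ \frac{\delta_n}{n^2+n}\Big).$$
These intervals approach $0$, and the ratio $2^{2n+1}/(n^2+n)$ of their endpoints tends to infinity. So the spectrum is not uniformly perfect. ∎

## Appendix: the classical proof of Moran's bounds

Nothing in this appendix is new. Choose $\eta>0$ with $B(z,\eta)\subset V$ for all $z\in X$. The chain rule and the mean value inequality give, for words $v,w$ and $z\in X$,
$$m_vm_w\le m_{vw}\le M_{vw}\le M_vM_w,\qquad u_w(B(z,\eta))\subset B(u_w(z),\eta M_w).$$
Both (1) and (2) are trivial if $\#A\le1$, so assume $\#A\ge2$.

**Upper bound.** Suppose $\sum_{e\in A}M_e^t\le1$. Cover $X$ by $N$ balls of radius $\eta$ centred in $X$. Their images under the maps $u_w$, $w\in A^n$, cover the limit set of $A$. The diameters of these images tend to $0$ uniformly as $n\to\infty$, and the sum of their $t$-th powers is at most
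$$N(2\eta)^t\Big(\sum_{e\in A}M_e^t\Big)^n\le N(2\eta)^t.$$
This proves (1). For finite $A$, applying (1) to the root $t$ of $\sum_{e\in A}M_e^t=1$ gives the right half of (2).

**Lower bound.** Let $A$ be finite, and let $t$ solve $\sum_{e\in A}m_e^t=1$. The left half of (2) says that $h(A)\ge t$. Give $A^{\mathbb N}$ the Bernoulli measure with weights $m_e^t$, so that the cylinder of a word $w$ has mass at most $M_w^t$. Let $\mu$ be the image of this measure under $\pi$.

Let $B$ be a ball of radius $r<1$. Cut each sequence in $A^{\mathbb N}$ at its first prefix $w$ with $M_w\le r$. None of the resulting words is a prefix of another. Bounded distortion, applied to the preceding prefix, shows that each satisfies $m_w\ge\kappa r$, where $\kappa=C^{-1}\min_{e\in A}m_e$.

Let $W$ be the set of these words for which $u_w(X)$ meets $B$. For $w\in W$ choose $z_w\in X$ with $u_w(z_w)\in B$. The sets
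$$u_w\big(\operatorname{Int}X\cap B(z_w,\eta)\big),\qquad w\in W,$$
are disjoint by the open set condition. They lie in the ball concentric with $B$ of radius $(1+\eta)r$. Each has volume at least $\gamma(\kappa r)^d$, where
$$\gamma=\min_{z\in X}\operatorname{vol}\big(\operatorname{Int}X\cap B(z,\eta)\big).$$
Here $\gamma>0$, since it is the minimum of a positive continuous function on a compact set.

Comparing volumes gives $\#W\le N'$, with $N'$ independent of $B$. Hence
$$\mu(B)\le\sum_{w\in W}M_w^t\le N'r^t.$$
Since $\mu$ is a probability measure on the limit set, every cover of that set by balls of radii $\rho_i<1$ has $\sum_i\rho_i^t\ge1/N'$. Thus $h(A)\ge t$. ∎
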